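# Stable Mosaics in Mesic Savannas without Resource Limitation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the standard spatial Staver–Levin model, a system of integro-differential equations for grass, savanna saplings, savanna trees and forest trees. Earlier work excluded Turing instabilities for step-like fire responses and produced patterns by adding resource limitation. We prove that stable patterns do not need this addition. For exponential-type kernels with short-range fire, the unmodified model has large-amplitude stripes of forest and savanna on a homogeneous domain, and the signs of two explicit coefficients decide their stability. When both are positive, the stripes are spectrally stable on the whole plane and nonlinearly stable, up to translation, on compatible periodic domains of every size. We verify the conditions on an open set of parameters for the default fire functions, and on an explicit region for steep ones. We also show that stable periodic patterns require both types of tree.

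**Mathematics Subject Classification(s):** 45K05, 35B36, 35B35, 92D40

## 1 Introduction

At intermediate rainfall, tropical landscapes can support either savanna or closed forest [1]. The usual explanation is a feedback through fire: grass carries fires that kill forest trees, while a closed canopy removes the fuel. The two biomes also occur side by side, in mosaics. Whether fire and dispersal can hold a mosaic in place matters for its resilience, since otherwise it must be transient or maintained by some further process.

The Staver–Levin (SL) model [2] is a standard description of this feedback, and its spatial version has been derived from an interacting particle system [3]. Stationary forest-savanna boundaries in such models are commonly attributed to environmental gradients [4, 5, 6], because a single front in a uniform environment stands still only at exceptional parameter values. A two-component biomass model likewise points to heterogeneity as the source of patterns in humid savannas [7]. Turing patterns do arise in models with nonlocal competition [8, 9, 10].

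The closest work to ours is that of Patterson, Levin, Staver and Touboul [11]. They showed that, for step fire functions, stable equilibria of the nonspatial SL model stay linearly stable for all even kernels, and their simulations found no stable heterogeneous state. They inferred that uniform states govern the standard model at all length scales. After adding a resource constraint they obtained Turing instabilities, and studied the resulting patterns numerically.

In this work we construct stable patterns in the standard model itself. They lie far from every uniform state, so the linear analysis of [11], which we do not contradict, cannot detect them. To our knowledge, this is the first proof of a stable pattern for the spatial SL model on a homogeneous domain, with or without resource limitation.

The mechanism is related to wave pinning [12]. Our reduction of the spectrum to a matrix for the front positions follows the approach of Nishiura and Fujii [13] and its use for mesa patterns [14]. The balance between curvature and long-range repulsion that limits the period is familiar from lamellar patterns [15, 16]. Those results do not cover the SL model, in which a non-monotone local system is coupled to two competing long-range fields.

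Section 2 recalls the model and rules out stable patterns with one type of tree. Section 3 states the main theorem and applies it to the default parameters, and Section 4 discusses its implications and limits. All proofs are in the Appendix.

## 2 The spatial forest-savanna model

### 2.1 Model overview

Let $G,S,T,F$ be the cover of grass, saplings, savanna trees and forest trees. A site feels its surroundings through the fuel level $y$ and the seed rain $z=(a,b)$:

$$y=w*G,\qquad a=\alpha\,J_F*F,\qquad b=\beta\,J_T*T. \tag{1}$$

Here $w$ is the fire kernel, $J_F$ and $J_T$ are seed dispersal kernels, and $\alpha,\beta>0$ are birth rates. In this notation the standard model of [11] is

$$\begin{aligned}\partial_tF&=a(1-F)-\phi(y)F, & \partial_tS&=bG-(a+\mu+\omega(y))S,\\ \partial_tT&=\omega(y)S-(a+\nu)T, & G&=1-S-T-F.\end{aligned}\tag{2}$$

**Table 1.** Default parameters, from [11].

| Interpretation | Default |
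|---|---|
| Forest tree mortality | $\phi(y)=0.1+0.8/(1+e^{-(y-0.4)/s_2})$, $s_2=0.05$ |
| Sapling recruitment | $\omega(y)=0.9-0.5/(1+e^{-(y-0.4)/s_1})$, $s_1=0.01$ |
| Sapling and savanna tree mortality | $\mu=0.1$, $\nu=0.05$ |

We work in one or two dimensions and use the following assumptions.

- **(H1.)** $\phi$ and $\omega$ are smooth and positive, $\phi'>0$, $\omega'\le0$, and $\mu\ge\nu>0$.
- **(H2.)** $w,J_T,J_F$ have Fourier transforms $(1+\sigma^2|\xi|^2)^{-1}$, with $\sigma=\sigma_W,\sigma_T,\sigma_F$ respectively.

On the line, (H2.) gives the exponential kernel $e^{-|x|/\sigma}/2\sigma$. In the plane it gives the Bessel kernel $K_0(|x|/\sigma)/2\pi\sigma^2$. Both are even, positive probability densities with positive Fourier transform.

### 2.2 Pattern formation with one type of tree

Removing either type of tree leaves a cooperative system. The classical instability argument for such systems (cf. [17]) then gives the following result, proved in Appendix A.1.

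**Proposition 1.** *Assume (H1.), and let the kernels be any almost everywhere positive probability densities on a torus. Every nonconstant $C^1$ steady state of (1)–(2) with nonnegative components and with $F\equiv0$ or $T\equiv0$ is linearly unstable.*

## 3 Seed rain feedback effects

With both types of tree, an advancing forest edge has two opposite effects. It adds forest seed, which speeds the advance. It also removes the habitat in which savanna trees do best. Fewer savanna seeds then fall, grass takes the vacated space, and fire pushes the edge back. We now determine when the second effect wins.

### 3.1 Stability of striped steady states

If $(y,z)$ is held fixed, (2) is an affine system with a unique, stable equilibrium. Put $m=a+\mu+\omega$, $n=a+\nu$, $h=(n+\omega)/(mn)$ and $\chi=\omega/(mn)$. The equilibrium is

$$\mathsf F=\frac{a}{a+\phi},\qquad \mathsf G=\frac{\phi}{(a+\phi)(1+bh)},\qquad \mathsf S=\frac{b\mathsf G}{m},\qquad \mathsf T=b\chi\mathsf G. \tag{3}$$

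Let $P=(\alpha\mathsf F,\beta\mathsf T)^\top$, $d=\sigma_F^2/\sigma_T^2$ and $D=\operatorname{diag}(d,1)$. Under (H2.), steady states depending on one coordinate $x$ correspond through (3) to bounded solutions of

$$y-\sigma_W^2y''=\mathsf G(y,z),\qquad z-\sigma_T^2Dz''=P(y,z). \tag{4}$$

Next linearize (2) at (3), and force it with a perturbation $(\eta,\zeta)e^{\lambda t}$ of $(y,z)$. We write the amplitudes of the responses of $G$ and $(\alpha F,\beta T)^\top$ as $\mathsf G_y^\lambda\eta+\mathsf G_z^\lambda\zeta$ and $P_y^\lambda\eta+P_z^\lambda\zeta$. These coefficients are rational in $\lambda$, have no poles in $\Re\lambda\ge0$, and reduce to partial derivatives at $\lambda=0$. They are determined by (9) below.

**Definition.** The triple $(\alpha,\beta,d)$ is *admissible* if there are $z^*=(a^*,b^*)\in(0,\infty)^2$, $\rho^*\in(0,1)$ and $y_0<y_1$ satisfying the conditions below, in which $\langle f\rangle_*=\rho^*f(y_0,z^*)+(1-\rho^*)f(y_1,z^*)$.

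- **(M1.)** $\mathsf G(y_i,z^*)=y_i$ and $\mathsf G_y(y_i,z^*)<1$ for $i=0,1$. The function $W(y)=\int_{y_0}^y(s-\mathsf G(s,z^*))\,ds$ is positive on $(y_0,y_1)$ and vanishes at $y_1$. Finally, $z^*=\langle P\rangle_*$.
- **(M2.)** $b^*(\phi(y_1)-\nu)<(a^*+\nu)^2$.
- **(M3.)** $Z(\lambda)+\tau D$ is invertible for $\Re\lambda\ge0$ and $\tau\ge0$, where

$$Z(\lambda)=I-\Big\langle P_z^\lambda+\frac{P_y^\lambda\mathsf G_z^\lambda}{1-\mathsf G_y^\lambda}\Big\rangle_*. \tag{5}$$

By (M1.), the equation $Y-Y''=\mathsf G(Y,z^*)$ has an increasing solution $Y$ joining the forest level $y_0$ to the savanna level $y_1$. It is given by $Y'=\sqrt{2W(Y)}$ and $Y(0)=(y_0+y_1)/2$. The last part of (M1.) says that a landscape with forest fraction $\rho^*$ produces the seed rain that keeps this front at rest. Condition (M2.) excludes instabilities of a single front and makes the denominator in (5) nonzero (Appendix A.2). Condition (M3.) expresses stability of the landscape when its fronts are held fixed.

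The feedback on the fronts is measured by

$$X=\int_{y_0}^{y_1}\mathsf G_z(s,z^*)\,ds,\quad V=P(y_0,z^*)-P(y_1,z^*),\quad r_0=XZ(0)^{-1}V,\quad r_\infty=XD^{-1}V. \tag{6}$$

**Theorem 1.** *Assume (H1.–H2.), and let $(\alpha,\beta,d)$ be admissible with $r_0\ne0$. There is a constant $C$ such that, whenever*

$$C(\sigma_W\sigma_T)^{1/2}\le L\le C^{-1}(\sigma_W\sigma_T^2)^{1/3}, \tag{7}$$

*the model (1)–(2) has a smooth, positive, even, $L$-periodic steady state depending only on $x$. For some $\ell$ and all $|x|\le L/2$, it satisfies*

$$\big|y(x)-Y\big((|x|-\ell)/\sigma_W\big)\big|+|z(x)-z^*|+|2\ell/L-\rho^*|\le C\sigma_W/L.$$

*(i.) If $r_0>0$ and $r_\infty>0$, the spectrum of the linearization in $L^2(\mathbb R)$ or $L^2(\mathbb R^2)$ lies in $\{\Re\lambda<0\}\cup\{0\}$.*

*(ii.) Under the same conditions, let $\Omega$ be $\mathbb R/jL\mathbb Z$ or $(\mathbb R/jL\mathbb Z)\times(\mathbb R/L'\mathbb Z)$, for any integer $j\ge1$ and any $L'>0$. Every solution starting sufficiently near the steady state in $C(\Omega)$ converges exponentially to one of its translates. On each such $\Omega$, the steady state and its stability persist under sufficiently $L^1$-small even perturbations of the kernels.*

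*(iii.) If $r_0<0$ or $r_\infty<0$, the steady state is linearly unstable to $2L$-periodic perturbations.*

The proof occupies Appendices A.2–A.4. The interval (7) is nonempty once $\sigma_W/\sigma_T$ is small, and it does not depend on the size of the domain. The coefficient $r_0$ describes the fuel gained at an edge when the forest expands uniformly, while $r_\infty$ describes the same response at wavelengths well below the dispersal range.

### 3.2 The SL model with default parameters

Since $r_\infty=X_1V_1/d+X_2V_2$, the theorem gives a threshold in the ratio of the dispersal ranges. The next result is proved in Appendix A.5.

**Proposition 2.** *Take the parameters of Table 1. In each case below, $(\alpha,\beta,d)$ and all nearby triples are admissible, with $r_0>0$ and $X_2V_2>0$. The stripes of Theorem 1 are therefore stable if $d>d_*$ and unstable if $d<d_*$, where*

$$d_*=-\frac{X_1V_1}{X_2V_2}.$$

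*(a.) Default sigmoids. Let $\rho^*\in(0,1)$ and let $b^*>0$ be sufficiently small. There is $a^*\in(0.6,0.65)$ for which a standing front exists. Take $\alpha=a^*/\langle\mathsf F\rangle_*$, $\beta=b^*/\langle\mathsf T\rangle_*$ and any $d>0$.*

*(b.) Steep sigmoids. Let $a\in[0.3,0.5]$, $\rho\in(0,1)$ and $d>0$. Let subscripts $0$ and $1$ denote evaluation at $(\phi,\omega)=(0.1,0.9)$ and $(0.9,0.4)$. Let $b>0$ solve $\mathsf G_0+\mathsf G_1=0.8$, and set*

$$\frac1\alpha=\frac{\rho}{a+0.1}+\frac{1-\rho}{a+0.9},\qquad \frac1\beta=\rho\chi_0\mathsf G_0+(1-\rho)\chi_1\mathsf G_1. \tag{8}$$

*Replace $s_1,s_2$ by any sufficiently small positive numbers.*

For example, $a=0.3$ and $\rho=1/2$ in (8) give $\alpha=0.6$ and $\beta\approx1.60$. In the steep limit the stripes alternate between about 20% and 60% grass, and $d_*\approx1.40$. Forest seeds then need to travel only about 20% further than savanna seeds.

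*Remark 1.* In this example, for small $s_1,s_2$, no stable uniform equilibrium contains savanna trees, although the stable mosaic does. To see this, note that an equilibrium with $T>0$ has $\beta\chi G=1$. If $F=0$, then $\chi\ge16$, so $G<0.04$ and forest invades. If $F>0$, then $a=0.6F$ and $\phi(G)=0.6-a$. The case $a\ge0.45$ would force $G>0.5$ and $F\ge0.75$, which is impossible. Thus $\phi(G)\in[0.15,0.6]$, so $G\to0.4$ and $\phi'(G)\to\infty$ as $s_2\to0$, while $\beta\chi G=1$ keeps $F$ away from zero. The trace of the Jacobian, $\phi'(G)F+O(1)$, is then positive.

## 4 Discussion and conclusions

Fire and seed dispersal alone can maintain a forest-savanna mosaic on a homogeneous domain. The long-range inhibition that [11] supplies through a resource constraint is already present in the four-type model, because forest expansion reduces the supply of savanna seed. The forest fraction adjusts until the seed rain stops the fronts, so standing fronts occur on an open set of parameters. Proposition 1 shows that neither type of tree can be dropped.

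The result also explains why linearizing about uniform states misses these patterns. A steep fire function is nearly flat at a uniform state away from the threshold. Every edge of a mosaic crosses the threshold, so fire acts there at leading order.

Several questions remain. We do not compute the constant in (7) or the basin of attraction, and on the whole plane we prove only spectral stability. The theorem does not cover exact step functions or the Gaussian kernels simulated in [11]. The interaction between stripes in our proof comes from the $|\xi|^{-2}$ decay of the seed kernels' transforms, so Gaussian dispersal may select periods differently.

## A Supplementary Information

### A.1 Instability with one type of tree

If $T\equiv0$, then $S\equiv0$ and $\partial_tF=\alpha(1-F)J_F*F-\phi(1-w*F)F$. If $F\equiv0$, put $B=S+T$. Then

$$\partial_tB=\beta(1-B)J_T*T-\mu B+(\mu-\nu)T,\qquad \partial_tT=\omega(1-w*B)(B-T)-\nu T.$$

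By (H1.), the linearization $\mathcal A$ of either subsystem generates a positive semigroup. A steady state has $F<1$ and $B<1$. In the second case $T$ is nonconstant, since otherwise the first equation makes $B$ constant too.

Some spatial derivative $v$ of the steady state therefore satisfies $\mathcal Av=0$ and has a sign-changing $F$ or $T$ component. For that component, $J*|v|>|J*v|$ everywhere. Hence $\mathcal A|v|\ge0$, strictly in the first component. In the second case, add a small positive constant to the first component of $|v|$ to make both inequalities strict. In both cases we obtain a nonzero $\tilde v\ge0$ with $\mathcal A\tilde v\ge c\tilde v$ for some $c>0$. Thus $e^{t\mathcal A}\tilde v\ge e^{ct}\tilde v$. ∎

### A.2 Linear estimates near a pair of fronts

**Lemma 1.** *Write $\mathsf G_y^\lambda=\mathsf G_y-\lambda\Lambda$. If $b(\phi(y)-\nu)<(a+\nu)^2$, then $\Re\Lambda>0$ for $\Re\lambda\ge0$.*

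*Proof.* Put $m(\lambda)=m+\lambda$ and $n(\lambda)=n+\lambda$, and define $h(\lambda),\chi(\lambda)$ accordingly. The responses satisfy $v_G=-v_F-v_S-v_T$ and

$$\begin{aligned}(\lambda+a+\phi)v_F&=(1-\mathsf F)\zeta_1-\phi'\mathsf F\eta,\\ m(\lambda)v_S&=bv_G+\mathsf G\zeta_2-\mathsf S\zeta_1-\omega'\mathsf S\eta,\\ n(\lambda)v_T&=\omega v_S-\mathsf T\zeta_1+\omega'\mathsf S\eta.\end{aligned}\tag{9}$$

Elimination gives

$$\mathsf G_y^\lambda=\frac{\phi'\mathsf F}{U}+\frac{(\mu-\nu)|\omega'|\mathsf S}{Q},\quad U=(\lambda+a+\phi)(1+bh(\lambda)),\quad Q=m(\lambda)n(\lambda)+b(n(\lambda)+\omega).$$

We have $h(\lambda)=\vartheta/n(\lambda)+(1-\vartheta)/m(\lambda)$ with $\vartheta=\omega/(\mu-\nu+\omega)\in(0,1]$. Hence, for $\lambda=is$,

$$\frac{\Im U}{s}=1+b\,\frac{\vartheta(\nu-\phi)}{|n(\lambda)|^2}+b\,\frac{(1-\vartheta)(\mu+\omega-\phi)}{|m(\lambda)|^2}\ge1-\frac{b(\phi-\nu)_+}{(a+\nu)^2}>0.$$

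Also $\Im Q/s$ is a positive constant. Thus $\Re\Lambda(is)=-\Im\mathsf G_y^{is}/s>0$, including in the limit $s\to0$. Since $\Lambda$ is holomorphic on $\Re\lambda\ge0$ and vanishes at infinity, the minimum principle completes the proof. ∎

It follows that $1-\mathsf G_y^\lambda(y_i,z^*)\notin(-\infty,0]$ for $\Re\lambda\ge0$. Otherwise $\lambda\Lambda$ would be a negative real number, giving $\Re\Lambda\le0$.

Now scale space so that $\sigma_W=1$, and put $\delta=\sigma_T^{-2}$ and $\varepsilon=\delta L$. It suffices to prove Theorem 1 for all late terms of an arbitrary sequence with

$$L\to\infty,\qquad \delta L^3\to0,\qquad \delta L^4\to\infty. \tag{10}$$

We pass to subsequences freely. We write $\|\cdot\|$ for the supremum norm, $\langle\cdot\rangle$ for the mean over a period, and $c,C$ for positive constants independent of $L$.

The front $Y$ converges exponentially at both ends. Since $Y'>0$, the operator $\mathcal L=-\partial^2+1-\mathsf G_y(Y,z^*)$ on $\mathbb R$ is nonnegative, with an isolated simple eigenvalue $0$ and eigenfunction $Y'$.

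Let $c_0=\min(\rho^*,1-\rho^*)/10$. Modify $Y$ by a cutoff on $|x|\ge c_0L$ so that it equals $y_0$ or $y_1$ for $|x|\ge2c_0L$, and call the result $\tilde Y$. With $\ell=\rho L/2$, let $Y_\rho$ be the $L$-periodic function equal to $\tilde Y(|x|-\ell)$ on $|x|\le L/2$. We consider even, continuous, $L$-periodic coefficients with

$$\|y-Y_\rho\|+\|z-z^*\|+|\rho-\rho^*|=O(1/L). \tag{11}$$

Replace the potential of $\mathcal L$ on $|x|\le2c_0L$ by $1-\mathsf G_y(y,z)(x+\ell)$. This changes it by $O(1/L)$, so there is an eigenvalue $e_L=O(1/L)$ with real eigenfunction $Y'+O(1/L)$ in $H^2$. The potentials are bounded below by a positive constant outside a fixed interval. Applying the maximum principle there, first to the eigenfunction and then to its difference from $Y'$, improves the error to $O(L^{-1}e^{-c|x|})$. After a cutoff and a translation we obtain $\psi_+$, supported in $|x-\ell|\le2c_0L$, with

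$$\psi_+=Y'(x-\ell)+O(L^{-1}e^{-c|x-\ell|}),\qquad(-\partial^2+1-\mathsf G_y)\psi_+=e_L\psi_++O(e^{-cL}). \tag{12}$$

Set $\psi_-(x)=\psi_+(-x)$ and $N=\int\psi_+^2$. For bounded $\gamma\in\mathbb C$, define

$$\Psi_\pm=e^{-i\gamma(x\mp\ell)/L}\psi_\pm,\qquad \pi_\pm\eta=\int e^{i\gamma(x\mp\ell)/L}\psi_\pm\eta\,dx,\qquad \mathcal T=-\Big(\partial+\frac{i\gamma}L\Big)^2+k^2+1-\mathsf G_y^\lambda(y,z),$$

with $\Psi_\pm$ extended periodically. By (12), $\Psi_\pm$ and $\pi_\pm$ are right and left eigenvectors of $\mathcal T-\lambda\Lambda$ for the eigenvalue $e_L+k^2$, up to errors $O(e^{-cL})$.

**Lemma 2.** *Assume (11), $k^2\to k_\infty^2\in[0,\infty)$, and $\lambda\to\lambda_\infty$ with $\Re\lambda_\infty\ge0$. Let $f$ be continuous and $L$-periodic.*

*(a.) If $\lambda_\infty\ne0$, then $\mathcal T\eta=f$ has a unique periodic solution, and $\|\eta\|\le C\|f\|$.*

*(b.) If $\lambda_\infty=0$, then the problem $\mathcal T\eta+q_+\Psi_++q_-\Psi_-=f$, $\pi_\pm\eta=0$ has a unique periodic solution, and $\|\eta\|+|q|\le C\|f\|$. This remains true for all $\lambda$ in a fixed small disc $|\lambda|\le\lambda_0$.*

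*(c.) In either case, consider points $x_L$ in phase $i$ whose distance from the fronts tends to infinity. If $f$ is bounded and $f(x_L+\cdot)$ tends locally uniformly to a constant $f_\infty$, then $\eta(x_L)\to f_\infty/(1+k_\infty^2-\mathsf G_y^{\lambda_\infty}(y_i,z^*))$.*

*Proof.* Both problems are Fredholm of index zero, so only the bounds are needed. Suppose that $\|\eta\|+|q|=1$ and $f\to0$. In (b.), applying $\pi_\pm$ gives $q\to0$. Translate to a maximum point of $|\eta|$ and pass to the limit. This yields a bounded nonzero solution on $\mathbb R$ of

$$-\eta''+(k_\infty^2+1-\mathsf G_y^{\lambda_\infty})\eta=0,$$

with coefficients evaluated at $y_0$, at $y_1$, or along a translate or reflection of $Y$. The observation after Lemma 1 excludes the first two cases and shows that $\eta$ decays exponentially in the third. There,

$$\int\bar\eta\,(\mathcal L+k_\infty^2)\eta+\lambda_\infty\int\Lambda|\eta|^2=0.$$

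If $\lambda_\infty\ne0$, dividing by $\lambda_\infty$ and taking real parts contradicts Lemma 1. If $\lambda_\infty=0$, then $\eta$ is a multiple of $Y'$, while the constraint gives $\int\eta Y'=0$. This is again a contradiction.

A Neumann series extends (b.) to a small disc. For (c.), the translates of $\eta$ converge to the unique bounded solution of an equation with constant coefficients. ∎

### A.3 Existence of the stripes

Write $y=Y_\rho+\eta$ and $z=z^*+\bar\zeta+\zeta^\perp$, with $\bar\zeta$ constant, $\langle\zeta^\perp\rangle=0$, and all functions even. Fix $A$ and suppose that $|\rho-\rho^*|+|\bar\zeta|\le A/L$. Take $\mathcal T$ at $(Y_\rho,z^*)$ with $\gamma=k=\lambda=0$. We first solve

$$\mathcal T\eta+q(\psi_++\psi_-)=\mathsf G(y,z)-Y_\rho+Y_\rho''-\mathsf G_y(Y_\rho,z^*)\eta,\qquad\pi_\pm\eta=0,$$

$$\zeta^\perp=\delta D^{-1}(-\partial^2)^{-1}\big(P(y,z)-z-\langle P(y,z)-z\rangle\big).$$

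The first right-hand side equals $\mathsf G_z(Y_\rho,z^*)\bar\zeta+O(\|\zeta^\perp\|+\|\eta\|^2+|\bar\zeta|^2+e^{-cL})$. The second has size and Lipschitz constant $O(\delta L^2)=o(1/L)$.

By Lemma 2(b.), these equations define a contraction of the set $\|\eta\|\le C(A+1)/L$, $\|\zeta^\perp\|\le1/L$ in the norm $\|\eta\|+L^{1/2}\|\zeta^\perp\|$. Its fixed point is continuous in $(\rho,\bar\zeta)$, and it solves (4) provided that $q=0$ and $\langle z-P\rangle=0$. Applying $\pi_+$ for the first quantity and Lemma 2(c.) for the second gives

$$Nq=X\bar\zeta+o(1/L),\qquad\langle z-P\rangle=Z(0)\bar\zeta-(\rho-\rho^*)V+O(1/L).$$

The $O(1/L)$ term comes from $\langle P(Y_\rho,z^*)\rangle$, so for large $L$ its constant is independent of $A$. The linear part is invertible because $r_0\ne0$. For $A$ large, Brouwer's theorem therefore gives a zero. The resulting solution satisfies (11), and it is smooth and positive by (3) and (4).

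### A.4 Stability of the stripes

**Eigenvalues away from the origin.** Consider perturbations equal to $e^{\lambda t+i\gamma x/L+ikx_2}$ times an $L$-periodic function of $x$. Here $|\gamma|\le\pi$, and $x_2$ is the coordinate along the stripes; in one dimension take $k=0$. For each $(\gamma,k)$, the linearization is a compact perturbation of multiplication by uniformly stable matrices. Its spectrum in $\Re\lambda\ge0$ therefore consists of eigenvalues.

These eigenvalues are uniformly bounded. There are none for large $|k|$, since the convolutions have norm at most $(1+k^2)^{-1}$ in $L^2$. We may thus take $\lambda$ and $k$ bounded. Put

$$\kappa=k^2L^2,\qquad\tau=\frac{\gamma^2+\kappa}{\delta L^2},\qquad\mathcal G(s)=\sum_{j\ne0}\frac{e^{2\pi ijs}}{(2\pi j+\gamma)^2+\kappa}.$$

Eliminate the cover variables using (9), and split $\zeta=\bar\zeta+\zeta^\perp$ into its mean and the remainder. The eigenvalue problem becomes

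$$\mathcal T\eta=\mathsf G_z^\lambda\zeta, \tag{13}$$

$$\zeta^\perp(x)=\varepsilon D^{-1}\int_0^L\mathcal G\Big(\frac{x-x'}L\Big)\big[P_y^\lambda\eta-(I-P_z^\lambda)\zeta\big](x')\,dx', \tag{14}$$

$$\tau D\bar\zeta+\big\langle(I-P_z^\lambda)\zeta-P_y^\lambda\eta\big\rangle=0. \tag{15}$$

The functions $\mathcal G$ are uniformly bounded and equicontinuous. This also holds on the complex polydisc $|\gamma|,|\kappa|\le1$. By (M3.),

$$|(Z(\lambda)+\tau D)^{-1}|\le C/(1+\tau) \tag{16}$$

for $\tau\ge0$, when $\Re\lambda\ge0$ or $|\lambda|$ is small.

Suppose that eigenvalues with $\Re\lambda\ge0$ tend to $\lambda_\infty\ne0$. Lemma 2(a.) and (14) give $\|\eta\|\le C\|\zeta\|$ and $\|\zeta^\perp\|=o(|\bar\zeta|)$. By Lemma 2(c.) and $k^2\le\delta\tau$, equation (15) becomes

$$\big(Z(\lambda)+\tau D+o(1+\tau)\big)\bar\zeta=0.$$

Then (16) forces the eigenfunction to vanish. Only eigenvalues tending to zero remain.

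**Reduction to a matrix.** For $|\lambda|\le\lambda_0$, write $\eta=p_+\Psi_++p_-\Psi_-+\eta^\perp$ with $\pi_\pm\eta^\perp=0$. Given $p$ and $\bar\zeta$, we solve (14) together with (13) modulo $\Psi_\pm$. Lemma 2(b.) and $\delta L^2\to0$ give a unique solution, with

$$\|\zeta^\perp\|\le C\varepsilon|p|+C\delta L^2(|\bar\zeta|+|\lambda||p|),\qquad\|\eta^\perp\|\le C|\bar\zeta|+C(\varepsilon+|\lambda|)|p|. \tag{17}$$

The two projections $\pi_\pm$ of (13), and equation (15), now read

$$Ep-\mathbf X\bar\zeta=0,\qquad\mathbf Z\bar\zeta+L^{-1}\mathbf Vp=0$$

for certain $2\times2$ matrices. As above, $\mathbf Z=Z(\lambda)+\tau D+o(1+\tau)$ for real $\gamma,k$. The eigenvalues are therefore the zeros of $\det H$, where

$$H(\lambda)=E+L^{-1}\mathbf X\mathbf Z^{-1}\mathbf V. \tag{18}$$

The matrices $E,\mathbf X,\mathbf V$ do not involve $\tau$. They are holomorphic in $\lambda$ and on the polydisc, and the estimates for them below hold there as well.

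By (17) and Lemma 2(c.), $\mathbf X=O(1)$ and $L^{-1}\mathbf V=o(1)$. Also $E=(Nk^2+M\lambda)I+O(|\lambda|^2)+o(1)$, where

$$M=\int\Lambda(Y,z^*)\big|_{\lambda=0}\,Y'^2\,dx>0.$$

Cauchy's estimates in $\lambda$ give

$$H(\lambda)=H_0+\lambda\big(MI+o(1)\big)\quad\text{as }\lambda\to0,\ L\to\infty,\qquad H_0=H(0). \tag{19}$$

**The matrices at $\lambda=0$.** Let $\mathbf 1=(1,1)^\top$. Along the front, $\int\mathsf G_zY'=X$ and $\int P_yY'=-V$. Since $\delta L^2=o(1/L)$, estimates (11), (12) and (17) give

$$\mathbf X=\mathbf 1X+O(1/L),\qquad\mathbf V=V\mathbf 1^\top+O(1/L). \tag{20}$$

For $\bar\zeta=0$, (14) and (17) give $\zeta^\perp(x)=-\varepsilon D^{-1}V\sum_\pm p_\pm\mathcal G((x\mp\ell)/L)+o(\varepsilon)|p|$. Hence

$$E=N(e_L+k^2)I+\varepsilon r_\infty\mathbf G+o(\varepsilon),\qquad\mathbf G(\gamma,\kappa)=\begin{pmatrix}\mathcal G(0)&\mathcal G(\rho^*)\\\mathcal G(-\rho^*)&\mathcal G(0)\end{pmatrix}.$$

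We use subscripts $e,o$ for entries in the basis $(1,1)/\sqrt2$, $(1,-1)/\sqrt2$. Reflection exchanges the two fronts and reverses $\gamma$. Thus $E_{ee}$ and $E_{oo}$ are even in $\gamma$, whereas $E_{eo}$, $E_{oe}$, the $o$-row of $\mathbf X$ and the $o$-column of $\mathbf V$ are odd. Complex conjugation also reverses real $\gamma$. Consequently, in this basis $H_0$ has real diagonal entries and real determinant.

Translation invariance determines $e_L$. At $\gamma=\kappa=0$, the odd pair $(y',z')$ solves (13)–(15) with $\bar\zeta=0$ and $p_-=-p_+$, and $p\ne0$ by (17). So $E_{oo}=0$ there. At that point $\mathcal G(s)=(s^2-s+1/6)/2$ on $[0,1]$. With $\varrho=\rho^*(1-\rho^*)$, it follows that $Ne_L=-\varepsilon r_\infty\varrho/2+o(\varepsilon)$, and

$$E=Nk^2I+\varepsilon r_\infty\big(\mathbf G-\tfrac12\varrho I\big)+o(\varepsilon). \tag{21}$$

For $0<|\gamma|\le\pi$ and $0\le s\le1$, the quasiperiodic Green's function of $-\partial^2$ is

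$$\sum_{j\in\mathbb Z}\frac{e^{i(2\pi j+\gamma)s}}{(2\pi j+\gamma)^2}=\frac{1-s+se^{i\gamma}}{4\sin^2(\gamma/2)}.$$

The Hermitian matrix $\Gamma(\gamma)=\mathbf G(\gamma,0)+\gamma^{-2}\mathbf 1\mathbf 1^\top-\frac12\varrho I$ therefore has least eigenvalue

$$\frac{\varrho}{1+\sqrt{1-4\varrho\sin^2(\gamma/2)}}-\frac\varrho2\ \ge\ c\gamma^2. \tag{22}$$

**The sign of the determinant.** Assume that $r_0,r_\infty>0$. By (M3.), $\det(Z(0)+\tau D)$ never vanishes for $\tau\ge0$, so it is positive. Hence

$$r(\tau):=X(Z(0)+\tau D)^{-1}V=\frac{r_0\det Z(0)+\tau d\,r_\infty}{\det(Z(0)+\tau D)}\ge\frac c{1+\tau}.$$

We claim that, for large $L$,

$$\operatorname{tr}H_0\ge c|H_0|>0,\qquad\det H_0\ge0,\quad\text{with }\det H_0=0\text{ only if }\gamma=k=0. \tag{23}$$

It is enough to check this along sequences of two kinds.

**Case (i.): $\gamma^2+\kappa$ is bounded away from zero.** Then $\tau\to\infty$, and the last term of (18) is $\varepsilon r_\infty\mathbf 1\mathbf 1^\top/(\gamma^2+\kappa)+o(\varepsilon)$. If $\kappa$ is bounded away from zero, then $\varepsilon/k^2=\delta L^3/\kappa\to0$, so $H_0=Nk^2(I+o(1))$. If $\kappa\to0$, then $H_0=Nk^2I+\varepsilon r_\infty\Gamma(\gamma)+o(\varepsilon)$, and (22) applies. Both give (23).

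**Case (ii.): $\gamma^2+\kappa\to0$.** Put $\Theta=1/(L(1+\tau))$. By (10),

$$\frac\varepsilon\Theta=\delta L^2+\gamma^2+\kappa\to0,\qquad\frac{\Theta}{\varepsilon L^2}\le\frac1{\delta L^4}\to0,\qquad\varepsilon\kappa=\delta L^3k^2=o(k^2). \tag{24}$$

The $oo$ entry of the remainder in (21) is $o(\varepsilon)$ on the polydisc, is even in $\gamma$, and vanishes at the origin. By Cauchy's estimates it is $o(\varepsilon)(\gamma^2+\kappa)$. Since $\mathbf 1\mathbf 1^\top$ has zero $oo$ entry, (22) gives

$$\Re E_{oo}\ge Nk^2+c\varepsilon\gamma^2-C\varepsilon\kappa.$$

Oddness and Cauchy's estimates also give $E_{eo},E_{oe}=O(\varepsilon|\gamma|)$. In the same way, by (20), the $o$-row of $\mathbf X$ and the $o$-column of $\mathbf V$ are $O(|\gamma|/L)$. Substituting in (18) and using (24), the entries of $H_0$ satisfy

$$\begin{aligned}H_{ee}&=Nk^2+2r(\tau)/L+o(\Theta)\ge c(k^2+\Theta),\\ H_{oo}&=E_{oo}+O(\Theta\gamma^2/L^2)\ge c(k^2+\varepsilon\gamma^2),\\ |H_{eo}H_{oe}|&\le C\gamma^2(\varepsilon+\Theta/L)^2=o(\varepsilon\Theta\gamma^2).\end{aligned}$$

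Since $|H_0|\le C(k^2+\Theta)$, this proves (23).

**Proof of (i.) and (ii.).** Suppose that $\det H(\lambda)=0$ with $\Re\lambda\ge0$ and $0\ne\lambda\to0$. By (19), $|\lambda|\le C|H_0|$. Expanding the determinant and dividing by $\lambda$ gives

$$0=\frac{\det H_0}\lambda+M\operatorname{tr}H_0+M^2\lambda+o(|H_0|).$$

By (23) the right-hand side has positive real part, a contradiction. The only eigenvalue with $\Re\lambda\ge0$ is thus $\lambda=0$, at $\gamma=k=0$.

For any other $\lambda$ with $\Re\lambda\ge0$, the resolvents are continuous in $(\gamma,k)$ and bounded as $|k|\to\infty$. They are therefore uniformly bounded, and the Bloch decomposition proves (i.).

At $\gamma=k=0$ we have $(\det H)'(0)=M\operatorname{tr}H_0+o(|H_0|)>0$, so $H^{-1}$ has a simple pole with residue of rank one. Each elimination above inverted a holomorphic block with holomorphic inverse. The resolvent therefore also has a simple pole with residue of rank one, and $0$ is algebraically simple.

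On $C(\Omega)$ the convolutions are compact, and the finite-dimensional generalized eigenspaces split into Bloch modes. Hence $0$ is a simple eigenvalue and the remaining spectrum lies in $\Re\lambda\le-c_\Omega<0$.

We now use the generalized principle of linearized stability [18, Theorem 2.1]. Suppose that a smooth vector field on a Banach space has a $C^1$ curve of equilibria. Suppose also that, at one point of the curve, $0$ is an algebraically simple eigenvalue and the rest of the spectrum lies in $\Re\lambda\le-c<0$. Then solutions starting near that point converge exponentially to a point of the curve. Applied to the curve of translates, this gives the convergence in (ii.).

For persistence, the linearization is invertible on even $L$-periodic $C^2$ functions of $x$, because the translation mode is odd. Convolution operators depend continuously on their kernels in $L^1$, so the implicit function theorem continues the steady state. The spectral gap persists, and translation invariance keeps the simple eigenvalue at zero.

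**Proof of (iii.).** Formulas (18)–(22) do not use the signs of $r_0$ and $r_\infty$. Locally uniformly in $s$, they give

$$LH(s/L)\to MsI+r_0\mathbf 1\mathbf 1^\top\quad(\gamma=k=0),\qquad \varepsilon^{-1}H(\varepsilon s)\to MsI+r_\infty\Gamma(\pi)\quad(\gamma=\pi,\ k=0).$$

If $r_0<0$ or $r_\infty<0$, the corresponding limiting determinant has a positive zero. Hurwitz's theorem then gives an eigenvalue with positive real part. ∎

### A.5 Verification for the default parameters

Continue the roots $y_i$ as functions $y_i(z)$. The equalities in (M1.) then amount to

$$\int_{y_0(z)}^{y_1(z)}(\mathsf G(s,z)-s)\,ds=0,\qquad z-\rho P(y_0(z),z)-(1-\rho)P(y_1(z),z)=0. \tag{25}$$

Their derivative is $(\dot\rho,\dot z)\mapsto(X\dot z,\,Z(0)\dot z-V\dot\rho)$, which is invertible when $r_0\ne0$. The other conditions are open. In particular, (M3.) need only be checked on a compact set, since $Z(\lambda)\to I$ at infinity and $\tau D$ dominates for large $\tau$. This proves the assertion about nearby triples.

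We drop the stars on $a,b,\rho$. Let $\mathcal R(z)=\beta(\rho\chi_0y_0+(1-\rho)\chi_1y_1)$, where subscripts denote evaluation at $y_i(z)$. The second row of $Z(0)$ is $-b\nabla\mathcal R$. Let a dot denote differentiation in the direction $\dot z=Z(0)^{-1}V$, so that $r_0=X\dot z$ and

$$Z_{11}\dot a+Z_{12}\dot b=V_1>0,\qquad\dot{\mathcal R}=\beta(\chi_1y_1-\chi_0y_0)=-V_2/b. \tag{26}$$

Table 1 gives $nh=1-0.05/m\in[0.9,1]$ and $\chi_1/\chi_0\ge4/9$. In both cases below $y_1/y_0\ge3$, so $\dot{\mathcal R}>0$ and $V_2<0$. Since $\mathsf G_b<0$, this also gives $X_2V_2>0$.

**Case (a.): default sigmoids.** At $b=0$, put $g_0=0.1/(a+0.1)$, $g_1=0.9/(a+0.9)$ and $\Delta=g_1-g_0$. Then

$$\mathsf G=\frac{g_0+g_1}2+\frac\Delta2\tanh\big(10(y-\theta_a)\big),\qquad\theta_a=0.4-0.05\log\frac{a+0.9}{a+0.1}.$$

The difference $(g_0+g_1)/2-\theta_a$ exceeds $0.009$ at $a=0.6$ and is below $-0.006$ at $a=0.65$. Fix a zero between these values.

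There $2.18<5\Delta<2.34$, and $\mathsf G-y$ is odd about $\theta_a$. Its zeros are $\theta_a$ and $\theta_a\pm\Delta u/2$, where $u=\tanh(5\Delta u)>0.96$. So a standing front exists, and

$$y_0<0.16,\qquad0.57<y_1<0.6,\qquad0<\mathsf G_y(y_i)=5\Delta(1-u^2)<0.2.$$

Since $X_1<0$, the front continues to small $b>0$ with $a=a(b)$. The stated choices of $\alpha$ and $\beta$ have finite positive limits as $b\to0$, and they give (M1.). Condition (M2.) holds for small $b$.

At $b=0$, differentiation in any direction gives

$$(\log\chi_iy_i)^{\cdot}=-\Big(\frac1n+\frac1{m_i}\Big)\dot a-A_i\Big(\frac{\dot a}{a+\phi_i}+h_i\dot b\Big),\qquad A_i=\frac{1+y\chi_y/\chi}{1-\mathsf G_y}\bigg|_{y_i}. \tag{27}$$

Here $0<A_i\le1.25$, because $0\le-\chi_y/\chi\le|\omega'|/\omega<10^{-5}$ at $y_0$ and $y_1$. Thus $\mathcal R_a,\mathcal R_b<0$, so $Z_{21}(0)$ and $Z_{22}(0)$ are positive for small $b>0$. Also $Z_{12}(0)=-\alpha\langle\mathsf F_y\,\partial_by_i\rangle_*<0$.

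To check (M3.), note that at $b=0$ equation (9) gives $Z_{21}=0$ and

$$Z_{11}=1-\alpha\Big\langle\frac{y}{\lambda+(a+\phi)(1-\mathsf G_y)}\Big\rangle_*,\qquad Z_{22}=\Phi_0(\lambda):=1-\beta\langle\chi(\lambda)y\rangle_*.$$

We have $\alpha\langle(a+\phi)^{-1}\rangle_*=\beta\langle\chi y\rangle_*=1$. On $\Re\lambda\ge0$ it follows that $|1-Z_{11}|\le3/4$, and that $\Re\Phi_0>0$ except at $\lambda=0$, where $\Phi_0'(0)>0$. For small $b>0$, write

$$\det(Z+\tau D)=(Z_{11}+\tau d)(\tau+\Phi),\qquad\Phi=Z_{22}-\frac{Z_{21}Z_{12}}{Z_{11}+\tau d}.$$

As $b\to0$, $\Phi\to\Phi_0$ on the right half-plane and on a disc about $0$, uniformly in $\lambda,\tau,d$. This excludes zeros away from $\lambda=0$. The signs found above give $\Phi(0)>0$. For small $\lambda\ne0$ with $\Re\lambda\ge0$, we then have $\Re[(\tau+\Phi(\lambda))/\lambda]\ge\Phi_0'(0)/2>0$. This proves (M3.).

The system (26) has an invertible limit at $b=0$, so it remains to show that in this limit

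$$r_0=-\int_{y_0}^{y_1}\mathsf G\,\Big(\frac{\dot a}{a+\phi}+h\dot b\Big)dy>0.$$

If $\dot a\le0$, then (26) gives $\dot b<0$ and we are done. If $\dot a>0$, then $\dot{\mathcal R}>0$ makes (27) positive for some $i$. Therefore

$$-h_i\dot b>\Big[0.8\Big(\frac1{0.7}+\frac1{1.65}\Big)+\frac1{1.55}\Big]\dot a>2.2\,\dot a.$$

Since $h\ge0.9h_i$, we obtain $-h\dot b>1.9\,\dot a>\dot a/(a+\phi)$ for all $y$. Hence $r_0>0$.

**Case (b.): steep sigmoids.** We first check the limiting quantities, for which $y_i=\mathsf G_i$ and $\phi'=\omega'=0$ at $y_i$.

For $a\in[0.3,0.5]$, the sum $\mathsf G_0+\mathsf G_1$ lies in $(0.8,1]$ at $b=0$ and decreases to zero as $b$ grows. So $b$ is well defined and $0.9b/n\le1/4$. Thus $0.85b<0.24n<n^2$, which is (M2.). Also $\mathsf G_1/\mathsf G_0\ge9(a+0.1)/(a+0.9)\ge3$, so $\mathsf G_0<0.4<\mathsf G_1$.

By (9), $Z_{12}=0$ and

$$Z_{11}=1-\alpha\Big\langle\frac{1-\mathsf F}{\lambda+a+\phi}\Big\rangle_*,\qquad Z_{22}=1-\beta\Big\langle\frac{\chi(\lambda)\mathsf G}{1+bh(\lambda)}\Big\rangle_*.$$

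On $\Re\lambda\ge0$ both have positive real part, by (8) and $\Re h(\lambda)>0$. This gives (M3.), and (26) gives $\dot a>0$.

Put $K_j=bh_j/(1+bh_j)$ and $u=\dot a/n-\dot b/b$. Then

$$(\log\mathsf G_j)^\cdot=K_ju-\Big[\frac1{a+\phi_j}+\frac{0.05K_j}{m_j(n+\omega_j)}\Big]\dot a,$$

and the bracket lies in $(0,\,1/n+0.1)$. Since $\dot{\mathcal R}>0$, we have $K_iu>(1/n+1/m_i)\dot a$ for some $i$. Using $K_j\ge0.9K_i$, we find for both $j$ that

$$(\log\mathsf G_j)^\cdot>\Big(\frac{0.9}{1.5}-\frac{0.1}{0.35}-0.1\Big)\dot a>0.$$

The limit of $X$ is $(\mathsf G_1-0.4)\nabla(\mathsf G_0+\mathsf G_1)$, so the limit of $r_0$ is positive.

Finally, let $s_1,s_2\to0$. The roots $y_i(z)$ converge to $\mathsf G_i(z)$ in $C^1$, and the integral in (25) converges in $C^1$ to $\frac12[(\mathsf G_1-0.4)^2-(0.4-\mathsf G_0)^2]$. The nondegenerate solution of (25) therefore persists with the same $\alpha$ and $\beta$.

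The potential $W$ converges uniformly to $\frac12\min_i(y-\mathsf G_i)^2$, and in $C^2$ near its two minima, so it remains positive between them. The quantities $X$, $V$ and $Z(\lambda)$ also converge, the last uniformly on $\Re\lambda\ge0$. All the conditions thus hold for small $s_1,s_2$. ∎

## References

1. A. C. Staver, S. Archibald and S. A. Levin. The global extent and determinants of savanna and forest as alternative biome states. *Science* 334, 2011.
2. A. C. Staver and S. A. Levin. Integrating theoretical climate and fire effects on savanna and forest systems. *Am. Nat.* 180, 2012.
3. D. D. Patterson, S. A. Levin, A. C. Staver and J. D. Touboul. Probabilistic foundations of spatial mean-field models in ecology and applications. *SIAM J. Appl. Dyn. Syst.* 19, 2020.
4. B. Wuyts, A. R. Champneys, N. Verschueren and J. I. House. Tropical tree cover in a heterogeneous environment: a reaction-diffusion model. arXiv:1803.07535.
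5. R. Durrett and R. Ma. Spatial heterogeneity can explain the stable coexistence of savanna and forest in South America. arXiv:1808.08159.
6. D. D. Patterson, S. A. Levin, A. C. Staver and J. D. Touboul. Spatial dynamics with heterogeneity. arXiv:2305.05007.
7. S. Banerjee, M. Baudena, P. Carter, R. Bastiaansen, A. Doelman and M. Rietkerk. Rethinking tipping points in spatial ecosystems. arXiv:2306.13571.
8. R. Martínez-García, J. M. Calabrese and C. López. Spatial patterns in mesic savannas: the local facilitation limit and the role of demographic stochasticity. arXiv:1209.5178.
9. S. R. Tega, I. V. Yatat Djeumen, J. J. Tewa and P. Couteron. Spatio-temporal modelling of tree-grass dynamics in humid savannas: interplay between nonlocal competition and nonlocal facilitation. *Appl. Math. Model.*, 2022.
10. J. van der Voort and A. Doelman. Pattern formation driven by non-local intra- and interspecific competition in two-population systems. arXiv:2612.10854.
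11. D. D. Patterson, S. A. Levin, A. C. Staver and J. D. Touboul. Pattern formation in mesic savannas. *Bull. Math. Biol.* 86:3, 2024. arXiv:2308.13438.
12. Y. Mori, A. Jilkine and L. Edelstein-Keshet. Wave-pinning and cell polarity from a bistable reaction-diffusion system. *Biophys. J.* 94, 2008.
13. Y. Nishiura and H. Fujii. Stability of singularly perturbed solutions to systems of reaction-diffusion equations. *SIAM J. Math. Anal.* 18, 1987.
14. T. Kolokolnikov, T. Erneux and J. Wei. Mesa-type patterns in the one-dimensional Brusselator and their stability. *Physica D* 214, 2006.
15. C. B. Muratov and V. V. Osipov. General theory of instabilities for patterns with sharp interfaces in reaction-diffusion systems. *Phys. Rev. E* 53, 1996.
16. X. Ren and J. Wei. On the spectra of three-dimensional lamellar solutions of the diblock copolymer problem. *SIAM J. Math. Anal.* 35, 2003.
17. K. Kishimoto and H. F. Weinberger. The spatial homogeneity of stable equilibria of some reaction-diffusion systems on convex domains. *J. Differential Equations* 58, 1985.
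18. J. Prüss, G. Simonett and R. Zacher. On convergence of solutions to equilibria for quasilinear parabolic problems. *J. Differential Equations* 246, 2009.
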